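# Stochastic Flow Equations for Disordered Floquet Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce a continuous unitary flow that provably diagonalizes every finite periodically driven quantum system, at any drive frequency. It is a variant of the Wegner-Floquet flow of Thomson, Magano and Schirò in which the diagonal energies in the generator carry white noise. Working in the full Sambe space, we show that the expected off-diagonal weight per state is at most $1/l$ at flow time $l$. The bound does not depend on the Hilbert space dimension, the level spacings, the couplings or the frequency. Its exponent is optimal for this flow, and no deterministic flow that depends continuously on the Hamiltonian has any uniform rate. Almost surely, the flow reaches a diagonal, time-independent fixed point and returns the exact Floquet modes. We obtain size-independent error bounds for driven Anderson models in any spatial dimension. For interacting fermions we obtain the exact two-body $l$-bit couplings, at any interaction strength, from a closed flow of polynomially many periodic functions.

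## 1 Introduction

Periodic driving gives access to phases of matter that do not exist in equilibrium, and disorder can help to protect them from heating. Describing them requires the quasienergies and Floquet modes. These are hardest to find at low frequency, where resonances are dense.

Flow equations approach such problems through a continuous sequence of unitary rotations [1,2]. They were extended to time-dependent Hamiltonians in Ref. [3] and used to construct effective Floquet Hamiltonians in Refs. [4,5]. Thomson, Magano and Schirò [6] proposed the Wegner-Floquet generator, which is designed to remove the time dependence and the off-diagonal couplings together. Their evidence for convergence is numerical, and their treatment of interactions uses a truncated ansatz. We know of no proof that any of these flows converges for a general drive at arbitrary frequency.

More is known for static matrices. Double-bracket flows converge exponentially near a non-degenerate fixed point, at a rate set by the level spacings [2], and convergence from almost every starting basis is proved in Ref. [7]. Since many-body spacings are exponentially small, this says little about large systems. Modified generators [8] and scrambling transforms [9] treat near-degeneracies well in practice. Gluza [10] allows variational or random diagonal operators in the generator and shows that short steps can reduce the off-diagonal weight. To our knowledge, none of these schemes has a proven rate that is independent of both the gaps and the dimension.

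Here we construct a flow with such a rate, for static and driven systems alike. Using noise to escape unstable fixed points is a familiar idea [11], and double-bracket flows with noise have been used to generate thermal ensembles of Hamiltonians [12]. Our choice of noise is modelled on continuous energy measurement, under which the mean energy variance of a single state decays at least as the inverse time [13]. The new ingredient is an exact identity that gives the same decay for an entire orthonormal basis.

Section 2 defines the residual that measures convergence and shows why deterministic flows cannot control it uniformly. Section 3 presents the new flow and the main theorem. Sections 4 and 5 treat free and interacting fermions. The appendices contain a finite-step version for static Hamiltonians and the analytic parts of the proof.

## 2 Flow Equations in Floquet Space

### 2.1 Setting

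Let $H_{\rm in}(t)$ be a Hermitian $N\times N$ matrix with period $T=2\pi/\omega$ and square-integrable entries. Step drives are allowed. The quasienergy operator $K_{\rm in}=H_{\rm in}-i\partial_t$ acts on the Sambe space of $T$-periodic vectors. Its spectrum is $\{\varepsilon_k+n\omega\}$. We denote by $g\in(0,\omega]$ the smallest distance between *distinct* points of this set, so degeneracies are allowed.

We write $|A|$ for the Frobenius norm, a bar for the period average, and

$$\langle A,B\rangle=\overline{\operatorname{Re}\operatorname{tr}A^\dagger B},\qquad \|A\|^2=\langle A,A\rangle .$$

Periodic Sobolev spaces in $t$ are denoted $\mathbb H^s$. A *frame* is a periodic unitary $U\in\mathbb H^1$. It transforms $K_{\rm in}$ into $K=UK_{\rm in}U^\dagger=H-i\partial_t$, where

$$i\partial_tU=HU-UH_{\rm in}.\tag{1}$$

We split $H=D+V$ into its diagonal and off-diagonal parts, and define

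$$Y=\|V\|^2,\qquad w=Y/N .$$

We call $w$ the *residual*. The oscillating diagonal part $Q=D-\overline D$ can be removed exactly by the further frame $\exp(i\int_0^tQ)$, which does not change $Y$. After this step, $w$ is the weight per state of everything that Ref. [6] counts as off-diagonal.

### 2.2 The residual as an error estimate

The exact propagator is $\mathcal U(t)=U^\dagger(t)\,\mathcal U_H(t)\,U(0)$, where $\mathcal U_H$ is generated by $H$. Let $\widetilde{\mathcal U}$ be the approximation obtained by replacing $\mathcal U_H$ with $\exp(-i\int_0^tD)$. Duhamel's formula and the Cauchy–Schwarz inequality give

$$|\mathcal U(t)-\widetilde{\mathcal U}(t)|\le\int_0^t|V|\,dt'\le\lceil t/T\rceil\,T\sqrt{Nw}.\tag{2}$$

By the Hoffman–Wielandt theorem [14], the eigenvalues of two normal matrices can be paired so that their $\ell^2$ distance is at most the Frobenius distance between the matrices. We apply this to $\mathcal U_H(T)$ and $e^{-iT\overline D}$. Since an arc is at most $\pi/2$ times its chord, the quasienergies can be ordered so that

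$$\frac1N\sum_k\operatorname{dist}\big(\varepsilon_k-\overline D_{kk},\,\omega\mathbb Z\big)^2\le\frac{\pi^2}{4}\,w.\tag{3}$$

Both estimates hold for any frame, however it was computed.

### 2.3 An obstruction for deterministic flows

In terms of the harmonics $H=\sum_nH^{(n)}e^{in\omega t}$, the generator of Ref. [6] is

$$\eta^{(n)}_{ij}=\big(H^{(0)}_{ii}-H^{(0)}_{jj}+n\omega\big)H^{(n)}_{ij}.$$

It vanishes on the resonant Rabi Hamiltonian $\frac\omega2\sigma_z+\lambda(e^{-i\omega t}\sigma_++\text{h.c.})$, which is neither diagonal nor static. The familiar impossibility of choosing eigenvectors continuously shows that no smooth deterministic modification removes all such cases.

**Proposition 1.** *Suppose that a deterministic rule assigns a frame to each static two-level Hamiltonian, with $U(t=0)$ depending continuously on the Hamiltonian. Then some Hamiltonian of operator norm $\omega/4$ has residual $w\ge1/T^2$.*

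*Proof.* Take $H_{\rm in}=\frac\omega4\,\mathbf n\cdot\boldsymbol\sigma$ with $\mathbf n\in S^2$. Then $\mathcal U_H(T)=-i\,\mathbf n'\cdot\boldsymbol\sigma$, where $\mathbf n'\cdot\boldsymbol\sigma=U_{\mathbf n}(0)\,\mathbf n\cdot\boldsymbol\sigma\,U_{\mathbf n}^\dagger(0)$. The group $U(2)$ is connected and $\pi_2(U(2))=0$. Hence $\mathbf n\mapsto\mathbf n'$ is homotopic to the identity, and so it is onto. Choose $\mathbf n$ with $\mathbf n'=\hat{\mathbf x}$. Then $\mathcal U_H(T)$ is at distance at least $\sqrt2$ from every diagonal matrix, and (2) gives $\sqrt2\le T\sqrt{2w}$. ∎

The proposition applies at each finite flow time. The worst-case residual of a continuous deterministic flow therefore never decays, and a uniform rate requires randomness or discontinuity.

## 3 The Stochastic Wegner-Floquet Flow

### 3.1 The generator

Let $P_k=|k\rangle\langle k|$, and let $W_1,\dots,W_N$ be independent Brownian motions in the flow time $l$. For $0<\nu<\frac12$ we consider

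$$\partial_lK=[\eta,K],\qquad \eta=[D+\xi,H]-i\partial_tH,\qquad \xi=\sqrt\nu\sum_k\frac{dW_k}{dl}P_k.\tag{4}$$

Here $[A,K]=[A,H]+i\partial_tA$. The noise is understood in the Stratonovich sense and does not depend on $t$. Since $l$ is an inverse energy squared, $\nu$ is a pure number. In harmonics,

$$\eta^{(n)}_{ij}=(n\omega+\xi_i-\xi_j)H^{(n)}_{ij}+\sum_m\big(H^{(m)}_{ii}-H^{(m)}_{jj}\big)H^{(n-m)}_{ij},$$

$$\partial_lH^{(n)}=\sum_m[\eta^{(m)},H^{(n-m)}]-n\omega\,\eta^{(n)}.$$

Dropping $\xi$ and the $m\ne0$ terms of $\eta$ gives the generator of Ref. [6]. The noise enters only the generator. Unlike a random seed added to the Hamiltonian, it leaves the physical problem unchanged.

We now convert (4) to Itô form. Define

$$\zeta=[D,V]-i\partial_tV,\qquad A_k=[P_k,V],\qquad S=\operatorname{diag}V^2 .$$

The noiseless part of $\eta$ is $\zeta-i\partial_tD$. Because $P_k$ commutes with $D-i\partial_t$, the $k$-th noise acts in the direction

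$$G_k=[A_k,K]=-[P_k,\zeta]+C_k,\qquad C_k=P_kV^2+V^2P_k-2VP_kV.\tag{5}$$

Since $P_kVP_k=P_k\zeta P_k=0$, we have

$$\sum_k[P_k,C_k]=0,\qquad\sum_k[P_k,[P_k,\zeta]]=2\zeta.\tag{6}$$

The Itô correction is $\frac\nu2\sum_k\big([A_k,G_k]+[[P_k,G_k],K]\big)$. By (6), its second part is $-\nu[\zeta,K]$. Therefore

$$dH=\Big([b,K]+\frac\nu2\sum_k[A_k,G_k]\Big)dl+\sqrt\nu\sum_kG_k\,dW_k,\qquad b=(1-\nu)\zeta-i\partial_tD.\tag{7}$$

We take (7), with $H(0)=H_{\rm in}$, as the definition of the flow. A solution is an adapted process that is continuous in $l$ with values in $L^2$, and locally square-integrable in $l$ with values in $\mathbb H^1$. The expectation $\mathbb E$ is over the noise only.

### 3.2 Main result

**Theorem 2.** *For every $N$, $\omega$, $H_{\rm in}$ and $0<\nu<\frac12$:*

*(a) Equation (7) has a unique solution for all $l\ge0$, and $K(l)=U(l)K_{\rm in}U^\dagger(l)$ for a frame $U(l)$.*

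*(b) The residual obeys*

$$\boxed{\ \mathbb E\,w(l)\le\frac{w(0)}{1+4\nu\,w(0)\,l}\le\frac1{4\nu l}.\ }\tag{8}$$

*(c) Almost surely, $H(l)\to\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_N)$ and $U(l)\to U_\infty$ in $L^2$, where the $\varepsilon_k$ do not depend on $t$. The vectors $U_\infty^\dagger(t)|k\rangle$ form a complete set of Floquet modes with quasienergies $\varepsilon_k$. Moreover, $e^{cl}w(l)$ is almost surely bounded, with $c=(1-2\nu)g^2/16$.*

We prove (b) here. Parts (a) and (c) follow from the same identity and are proved in Appendix B.

### 3.3 The dissipation identity

**Lemma 3.** *As long as the solution exists, $dY=-\Gamma\,dl+dM$, where $M$ is a local martingale and*

$$\Gamma=2(1-2\nu)\|\zeta\|^2+\nu\sum_k\|\operatorname{diag}G_k\|^2\ \ge\ 2(1-2\nu)\|\zeta\|^2+4\nu\|S\|^2.\tag{9}$$

*The diagonal part obeys*

$$dD=\big(\partial_t^2D+(1-2\nu)\operatorname{diag}[\zeta,V]\big)dl+\sqrt\nu\sum_k\operatorname{diag}G_k\,dW_k.\tag{10}$$

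*Proof.* Multiplying out with $P_kVP_k=P_k\zeta P_k=0$ gives

$$[A_k,[P_k,\zeta]]=P_k[\zeta,V]P_k+\zeta P_kV-VP_k\zeta,$$

$$[A_k,C_k]=2(V^3)_{kk}P_k-3S_{kk}(P_kV+VP_k)-VP_kV^2-V^2P_kV,$$

$$\operatorname{tr}C_k^2=2(V^4)_{kk}+6S_{kk}^2 .$$

We sum over $k$ and write $\operatorname{off}$ for the off-diagonal part. This yields

$$\sum_k[A_k,G_k]=-[\zeta,V]-\operatorname{diag}[\zeta,V]-2\operatorname{off}V^3-3(SV+VS),\tag{11}$$

$$\sum_k\|G_k\|^2=2\|\zeta\|^2+2\|V^2\|^2+6\|S\|^2.\tag{12}$$

The cross term in (12) vanishes by (6). The diagonal part of $[b,K]$ is $\partial_t^2D+(1-\nu)\operatorname{diag}[\zeta,V]$, and that of (11) is $-2\operatorname{diag}[\zeta,V]$. This proves (10).

By Itô's formula for the squared norm in the triple $\mathbb H^1\subset L^2\subset\mathbb H^{-1}$ [15], the drift of $Y$ is

$$2\langle V,[b,K]\rangle+\nu\sum_k\langle V,[A_k,G_k]\rangle+\nu\sum_k\big(\|G_k\|^2-\|\operatorname{diag}G_k\|^2\big).$$

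We have $\operatorname{tr}V[X,V]=0$ for every $X$. After an integration by parts, the first term is therefore $-2\langle\zeta,b\rangle=-2(1-\nu)\|\zeta\|^2$. By (11), the second is $-\nu(2\|V^2\|^2+6\|S\|^2)$. This cancels the quartic terms of (12) exactly, and the total is $-\Gamma$. Finally, $(G_k)_{kk}=2S_{kk}$ gives the inequality in (9). ∎

### 3.4 Universal decay of the residual

The first term of $\Gamma$ is Wegner's usual dissipation, which vanishes at a resonance. The second is positive whenever $V\neq0$. Since $\operatorname{tr}S=|V|^2$, Cauchy–Schwarz gives $\|S\|^2\ge Y^2/N$. The drift of $w$ is thus at most $-4\nu w^2$, with no dependence on $N$.

Fix $l_1$, and for $l\le l_1$ set

$$f(l,w)=\frac{w}{1+4\nu w(l_1-l)}.$$

This function is increasing and concave in $w$, and $\partial_lf=4\nu w^2\partial_wf$. By Itô's formula, $f(l,w(l))$ is a non-negative local supermartingale, and hence a supermartingale. Therefore $\mathbb Ew(l_1)\le f(0,w(0))$, which is (8). ∎

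**Stopping the flow.** The same argument applies conditionally on the past. By Markov's inequality, each interval of length $1/(2\nu\theta)$ ends with $w\le\theta$ with conditional probability at least $\frac12$. The first time $l_\theta$ at which $w\le\theta$ thus satisfies

$$\mathbb P\big(l_\theta>m/(2\nu\theta)\big)\le2^{-m},\qquad m=1,2,\dots$$

**Optimality.** Take $H_{\rm in}=\frac\delta2\sigma_x$. The flow stays static, and $x=H_{11}-H_{22}$ and $v=|H_{12}|$ satisfy $x^2+4v^2=\delta^2$. Here

$$\Gamma=\big(2(1-2\nu)x^2+8\nu v^2\big)Y\le2\delta^2Y .$$

All quantities are bounded, so $\mathbb Ew(l)\ge\frac14\delta^2e^{-2\delta^2l}$. Choosing $\delta^2=1/(2l)$ gives

$$\frac1{8e\,l}\le\sup_{N,\,\omega,\,H_{\rm in}}\mathbb E\,w(l)\le\frac1{4\nu l}.$$

### 3.5 Convergence of the running energies

For the rest of the main text we set $\nu=\frac14$, so that $\mathbb Ew(l)\le1/l$. The running energies then approach their own limits, with no reordering, at a universal rate:

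$$\mathbb E\,\frac1N\sum_k\big|\varepsilon_k-\overline D_{kk}(l)\big|\le\frac4{\sqrt l}.\tag{13}$$

To see this, average (10) over a period and use $\mathbb E\int_l^\infty\Gamma\le\mathbb EY(l)\le N/l$. The quadratic variation of the martingale part is at most $\int_l^\infty\Gamma$, so this part contributes at most $l^{-1/2}$.

The drift has $\ell^1$ norm at most $\|\zeta\|\sqrt Y\le\sqrt{\Gamma Y}$. By Cauchy–Schwarz, the interval $[l,2l]$ contributes at most $(\ln2/l)^{1/2}$. The sum over dyadic intervals is less than $3l^{-1/2}$, which proves (13).

## 4 Application I: Driven Anderson Models

### 4.1 The model

Consider fermions on any graph with $L$ sites,

$$\hat H(t)=\sum_ih_i(t)\,n_i+\sum_{i\ne j}J_{ij}(t)\,c_i^\dagger c_j .$$

This includes the step-driven chain of Ref. [6], its higher-dimensional versions, and clean lattices, on which the Wegner-Floquet flow can stall. We apply the flow to the one-particle matrix, so $N=L$. All statements hold for each individual disorder realization.

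### 4.2 Quasienergies, modes and dynamics

By (13), a mean quasienergy error $\epsilon$ is reached by flow time $16/\epsilon^2$, for every $L$ and $\omega$. By Theorem 2(c), the same transform gives the exact Floquet modes at all times within the period. The single-transform reconstruction of Ref. [6] is approximate and loses accuracy at low frequency.

Now take any initial many-fermion state, such as a charge density wave. Its one-body density matrix $\rho$ evolves as $\mathcal U\rho\,\mathcal U^\dagger$. Since $\rho-\frac12$ has operator norm at most $\frac12$,

$$|\mathcal U\rho\,\mathcal U^\dagger-\widetilde{\mathcal U}\rho\,\widetilde{\mathcal U}^\dagger|\le|\mathcal U-\widetilde{\mathcal U}|.$$

By (2) and (8), the densities computed from the diagonal Hamiltonian at flow time $l$ satisfy

$$\mathbb E\,\frac1L\sum_i\big(\langle n_i(t)\rangle-\langle n_i(t)\rangle_{\rm flow}\big)^2\le\frac{(t+T)^2}{l}$$

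at every time $t\geq0$, stroboscopic or not.

## 5 Application II: Interacting Disordered Fermions

### 5.1 The model

We add $\sum_{i<j}\Delta_{ij}(t)n_in_j$, of arbitrary strength. We first pass to the second-quantized frame of the free Floquet modes, whose quasienergies we call $\tilde h_i$. We then run (7) in the occupation basis, with fresh noise and $N=2^L$.

By Theorem 2, the limit is a function of the occupation numbers. It has a unique expansion

$$\tilde H=\sum_i\tilde h_in_i+\sum_{i<j}\tilde\Delta_{ij}n_in_j+\sum_{i<j<k}\tilde\Delta_{ijk}n_in_jn_k+\cdots$$

### 5.2 Floquet integrals of motion

Let $U$ be the total frame at flow time $l$. The operators $\tau_j(t)=U^\dagger(t)n_jU(t)$ are commuting, $T$-periodic projectors. We have $|[V,n_j]|\le|V|$, so integrating the Heisenberg equation in the rotated frame gives

$$\mathbb E\;2^{-L}\big|\,\mathcal U^\dagger(t)\tau_j(t)\,\mathcal U(t)-\tau_j(0)\big|^2\le\frac{(t+T)^2}{l}.$$

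At infinite temperature the $\tau_j$ are thus nearly conserved while $t+T\ll\sqrt l$, uniformly in $L$ and in the interaction. They become exact integrals of motion as $l\to\infty$. The estimate holds in ergodic phases too, so it does not imply that they are local.

### 5.3 Exact two-body couplings

Equation (7) preserves the block structure given by the particle number. By uniqueness, each block follows its own flow. The zero- and one-particle blocks are already stationary. Hence

$$\tilde\Delta_{ij}=\varepsilon_{\{i,j\}}-\tilde h_i-\tilde h_j$$

is determined *exactly* by the two-particle block, a closed flow of $O(L^4)$ periodic functions. The absence of feedback from higher-body terms is known for static flows with vacuum normal ordering [9]. Theorem 2 adds that the closed flow converges at every frequency and interaction strength. By (13), the expected absolute error in $\tilde\Delta_{ij}$, summed over all pairs, is at most $2L^2/\sqrt l$.

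At resonances the assignment of labels $\{i,j\}$ to eigenstates is ambiguous, and the noise selects one. Away from resonances it rarely changes the labels. Let $Y$ and $g$ refer to the two-particle block. Each $\overline D_{kk}(l)$ is continuous in $l$ and lies within $\sqrt{Y(l)}$ of the spectrum (Appendix B.4). By the maximal inequality, $\sup_lY<g^2/4$ with probability at least $1-4Y(0)/g^2$. On that event, every running energy converges to the spectral point nearest its initial value.

The difference from the truncated flow of Ref. [6] appears already at first order in the interaction. Take three static sites with $h_2-h_3=\delta>0$, $J_{23}=J$, $\Delta_{12}=\Delta_0$ and no other couplings. Put $x=\Delta_{12}-\Delta_{13}$ and $\Omega=\sqrt{\delta^2+4J^2}$. The truncated equations give $\partial_l\ln x=\partial_l\ln(h_2-h_3)=4J_{23}^2$, so $x$ flows to $\Delta_0\Omega/\delta$. This diverges as $\delta\to0$. With the perturbative labels, the two-particle block gives instead

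$$\tilde\Delta_{12}-\tilde\Delta_{13}=\sqrt{(\delta+\Delta_0)^2+4J^2}-\Omega=\Delta_0\,\delta/\Omega+O(\Delta_0^2).$$

## 6 Conclusion

White noise in the generator turns Floquet flow equations into a method that converges for every finite driven system. It also makes precise the usual rule of thumb that $l^{-1/2}$ is the energy resolution of a flow, with a constant that does not depend on the system.

Three limitations remain. First, Theorem 2 bounds the flow time, while the cost of evaluating the generator still grows with $N$. Second, we have no a priori bound on the number of harmonics an implementation must keep, although (2) and (3) certify any frame it produces. Third, we have not shown that the frame stays spatially local at strong disorder. Locality is delicate even for static double-bracket flows [16], and it would be needed for a proof of Floquet many-body localization along these lines.

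## A Finite Steps for Static Hamiltonians

For static matrices, Lemma 3 also bounds the *number of steps* independently of $N$. Normalize $H$ to operator norm at most $1$. Let $Z$ be a diagonal matrix of independent uniform signs, and set

$$H(s)=e^{X}He^{-X},\qquad X=\big[\tfrac34s^2D+\tfrac12sZ,\,H\big].$$

This is a double-bracket step in the sense of Ref. [10]. The function $\phi(s)=\mathbb E|\operatorname{off}H(s)|^2$ is even in $s$. Its $s^2$ coefficient is the drift computed in Lemma 3 at $\nu=\frac14$, namely $-\Gamma\le-Y^2/N$.

Both $[D,H]$ and $[Z,H]$ have operator norm at most $2$ and Frobenius norm at most $2\sqrt Y$. By Duhamel's formula, for $|s|\le1$ the first four derivatives of $H(s)$ have Frobenius norm at most an absolute constant times $\sqrt Y$. The same then holds for $\operatorname{off}H(s)$. Hence $|\phi''''|\le24\,CY$ for an absolute constant $C\ge1$, and

$$\mathbb E\,w_{\rm new}\le w-s^2w^2+Cs^4w .$$

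Since $w\le1$, we may choose $s^2=w/(2C)$, which gives $\mathbb Ew_{\rm new}\le w-w^3/(4C)$. Let $\mu_j$ be the mean residual after $j$ steps. Jensen's inequality gives $\mu_{j+1}\le\mu_j-\mu_j^3/(4C)$, and so $\mu_{j+1}^{-2}\ge\mu_j^{-2}+1/(2C)$. Therefore $\mu_j\le\sqrt{2C/j}$ for every $N$ and every spectrum.

## B Details of the Proof

### B.1 Local existence

We use the following semilinear case of a theorem of Agresti and Veraar [17, Theorem 3.3]. Consider

$$du=(\mathcal Au+F(u))\,dl+\sum_k(\mathcal B_ku+R_k(u))\,dW_k,$$

where $\mathcal A:\mathbb H^1\to\mathbb H^{-1}$ and $\mathcal B_k:\mathbb H^1\to L^2$ are bounded linear maps. Assume that, for some $\alpha,\beta>0$,

$$-\langle\mathcal Au,u\rangle-\tfrac12\sum_k\|\mathcal B_ku\|^2\ge\alpha\|u\|_{\mathbb H^1}^2-\beta\|u\|^2 .$$

Assume also that $F(0)=R_k(0)=0$, and that the increments of $F$ in $\mathbb H^{-1}$ and of $R_k$ in $L^2$ are bounded by finite sums of terms

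$$C\big(1+\|u\|_{\mathbb H^s}^\rho+\|v\|_{\mathbb H^s}^\rho\big)\|u-v\|_{\mathbb H^s},\qquad0<s<1,\quad \rho\ge0,\quad s(\rho+1)\le1 .$$

Then each initial value in $L^2$ has a unique maximal solution on $[0,l_*)$. Almost surely on $\{l_*<\infty\}$,

$$\sup_{l<l_*}\|u\|^2+\int_0^{l_*}\|u\|_{\mathbb H^1}^2\,dl=\infty.\tag{14}$$

In (7), the linear terms are $\mathcal AH=\partial_t^2D+(1-\nu)\partial_t^2V$ and $\mathcal B_kH=i\sqrt\nu[P_k,\partial_tV]$. The quadratic form above equals $\|\partial_tD\|^2+(1-2\nu)\|\partial_tV\|^2$, so the first assumption holds for $\nu<\frac12$.

In terms of entries $u_j$ of $H$, the remaining drift terms have the form $u_1\partial_tu_2$ or $u_1u_2u_3$. The remaining noise terms have the form $u_1u_2$.

Multiplication by $\varphi\in\mathbb H^1$ is bounded on $L^2$ and on $\mathbb H^1$, and hence on $\mathbb H^{1/2}$. By duality,

$$\|u_1\partial_tu_2\|_{\mathbb H^{-1}}\le C\|u_1\|_{\mathbb H^{1/2}}\|u_2\|_{\mathbb H^{1/2}}.$$

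The embeddings $\mathbb H^{1/3}\subset L^3$ and $L^1\subset\mathbb H^{-1}$ control the cubic terms, and $\mathbb H^{1/2}\subset L^4$ controls the noise. The theorem therefore applies with $(s,\rho)=(\frac12,1)$ and $(\frac13,2)$.

### B.2 Global existence

We use a standard supermartingale fact [18]. Let $X\ge0$ be a continuous Itô process with deterministic initial value and drift at most $a-a'$, where $a,a'\ge0$. Then, almost surely,

$$\int a\,dl<\infty\quad\Longrightarrow\quad\sup X+\int a'\,dl<\infty.\tag{15}$$

To see this, stop when $\int a$ reaches $n$. The process $X+\int a'+n-\int a$ is then a non-negative local supermartingale, and the maximal inequality applies.

By Lemma 3 and (15), $\sup Y$ and $\int\Gamma\,dl$ are finite on $[0,l_*)$. For $Q=D-\overline D$ we have $\sup_t|Q|\le T\|\partial_tQ\|$, so

$$2|\langle Q,[\zeta,V]\rangle|\le4T\|\partial_tQ\|\,\|\zeta\|\sqrt Y\le\|\partial_tQ\|^2+4T^2Y\|\zeta\|^2 .$$

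Equation (10) then gives

$$\text{drift of }\|Q\|^2\ \le\ -\|\partial_tQ\|^2+4T^2Y\|\zeta\|^2+\Gamma.\tag{16}$$

By (15), $\sup\|Q\|$ and $\int\|\partial_tD\|^2dl$ are finite.

The drift of $\overline D$ has norm at most $2\|\zeta\|\sqrt Y$, and its quadratic variation is at most $\int\Gamma\,dl$. Thus $\overline D$ stays bounded if $l_*<\infty$. Finally,

$$\|\partial_tV\|\le\|\zeta\|+2\sqrt Y\sup_t|D|$$

is then square-integrable on $[0,l_*)$. This contradicts (14), so $l_*=\infty$ almost surely.

### B.3 Construction of the frame

Put $B_k=\sqrt\nu A_k$. On bounded intervals of $l$, the solution belongs to $L^\infty_lL^2_t\cap L^2_l\mathbb H^1_t\subset L^4_{l,t}$. Hence $H,B_k\in L^4_{l,t}$ and $b,\partial_tB_k\in L^2_{l,t}$. Let a superscript $m$ denote the $m$-th Fejér mean in $t$. These means converge in each of the norms just listed.

Define $U_m$ by the linear equation in $\mathbb H^1$

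$$dU_m=\Big(b^m+\frac12\sum_k(B_k^m)^2\Big)U_m\,dl+\sum_kB_k^mU_m\,dW_k,\qquad U_m|_{l=0}=1.\tag{17}$$

Since $b^m$ and $B_k^m$ are anti-Hermitian, Itô's formula shows that $U_m$ is unitary. It also gives

$$d(U_m^\dagger U_n)=U_m^\dagger\Big[\Big(b^n-b^m+\frac12\sum_k\big((B_k^n)^2+(B_k^m)^2-2B_k^mB_k^n\big)\Big)dl+\sum_k(B_k^n-B_k^m)\,dW_k\Big]U_n .$$

As $m,n\to\infty$, the drift tends to zero in $L^1_{l,t}$ and the noise coefficients tend to zero in $L^2_{l,t}$. So $U_m^\dagger U_n\to1$ in $L^1_t$, locally uniformly in $l$, in probability. Unitaries are bounded, so $U_m$ converges in $L^2_t$ in the same sense. The limit $U$ is unitary and solves (17) without the superscripts.

It remains to prove (1). Let $H_m$ be the Hamiltonian in the frame $U_m$, and let $Z_m=H_m-H^m$. We subtract the Fejér mean of (7) from the equation for $H_m$. The terms $i\partial_tb^m\,dl$ and $i\partial_tB_k^m\,dW_k$ cancel, leaving

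$$dZ_m=\Big([b^m,Z_m]+\frac12\sum_k[B_k^m,[B_k^m,Z_m]]+r\Big)dl+\sum_k\big([B_k^m,Z_m]+q_k\big)dW_k .$$

Here $q_k=[B_k^m,H^m]-[B_k,H]^m$, and $r$ is the analogous difference for the expression $[b,H]+\frac12\sum_k[B_k,[B_k,H]+i\partial_tB_k]$. By Hölder's inequality, $q_k\to0$ in $L^2_{l,t}$ and $r\to0$ in $L^1_{l,t}$. Conjugation removes the terms containing $Z_m$:

$$d(U_m^\dagger Z_mU_m)=U_m^\dagger\Big[\Big(r-\sum_k[B_k^m,q_k]\Big)dl+\sum_kq_k\,dW_k\Big]U_m .$$

The initial value $H_{\rm in}-H_{\rm in}^m$ also tends to zero, so $H_m\to H$ in $L^1_t$, in the same sense as before. We can now pass to the limit in $i\partial_tU_m=H_mU_m-U_mH_{\rm in}$. This gives (1) and shows that $U\in\mathbb H^1$, which completes the proof of Theorem 2(a).

### B.4 Dissipation near the fixed points

**Lemma 4.** *In any frame with $H\in\mathbb H^1$ and $\|V\|\le g/10$, we have $\|\zeta\|\ge g\|V\|/4$.*

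*Proof.* Remove $Q$ by a diagonal phase, which preserves $\|V\|$ and $\|\zeta\|$. Let $e_k$ be the constant basis vector in Sambe space. Put $d_k=\overline D_{kk}$ and $y_k=\|Ve_k\|$.

Since $(K-d_k)e_k=Ve_k$, there is a spectral point $\lambda_k$ such that $\delta_k=d_k-\lambda_k$ obeys $|\delta_k|\le y_k$. This step needs only $H\in L^2$. Direct computation gives

$$(K-\lambda_k)^2e_k=\delta_k^2e_k+2\delta_kVe_k+\zeta e_k+V^2e_k .$$

Every non-zero eigenvalue of $K-\lambda_k$ has modulus at least $g$. The left side therefore has norm at least $g\|(K-\lambda_k)e_k\|\ge gy_k$. Taking the $\ell^2$ norm over $k$, with $y=\|V\|$, we find

$$gy\le3y^2+\|\zeta\|+\|V^2\| .$$

Because $\operatorname{tr}V[D,V]=0$, we have $\big|\partial_t|V|^2\big|\le2|V||\zeta|$. The oscillation of a periodic function is at most half its total variation, so $\sup_t|V|^2\le y^2+Ty\|\zeta\|$. Hence

$$\|V^2\|\le y\sup_t|V|\le y^2+\|\zeta\|+Ty^3/4 .$$

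Altogether, $gy\le4y^2+Ty^3/4+2\|\zeta\|$. For $y\le g/10$ and $T\le2\pi/g$, the first two terms on the right add up to at most $gy/2$. ∎

### B.5 Convergence

The process $Y$ is a non-negative supermartingale whose mean tends to zero by (8). Thus $Y\to0$ almost surely. By Lemma 4, $\Gamma\ge2cY$ for almost every sufficiently large $l$, where $c=(1-2\nu)g^2/16$.

Apply (15) to $e^{cl}Y$, with $a=e^{cl}(cY-\Gamma/2)_+$ and $a'=e^{cl}\Gamma/2$. Since $a$ eventually vanishes,

$$\sup_le^{cl}Y+\int_0^\infty e^{cl}\,\Gamma\,dl<\infty .$$

Next, $c\|Q\|^2\le c\,\omega^{-2}\|\partial_tQ\|^2\le\frac1{16}\|\partial_tQ\|^2$. Applying (15) and (16) to $e^{cl}\|Q\|^2$ gives

$$\sup_le^{cl}\|Q\|^2+\int_0^\infty e^{cl}\|\partial_tD\|^2\,dl<\infty .$$

Thus $V$ and $Q$ tend to zero. By Cauchy–Schwarz, $\|\zeta\|$, $\|\partial_tD\|$ and $\|S\|$ are integrable over $[0,\infty)$. In particular, $\overline D$ has an integrable drift and finite quadratic variation, so it converges to a constant diagonal matrix $\varepsilon$.

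For the frame, we have $\sum_kA_k^2=-(S+V^2)$, $\|V^2\|\le\sqrt N\|S\|$ and $\sum_k\|A_k\|^2=2Y$. The equation for $U$ therefore also has an integrable drift and finite quadratic variation in $L^2$. So $U$ converges to a unitary $U_\infty$.

Passing to the limit in (1) gives $i\partial_tU_\infty=\varepsilon U_\infty-U_\infty H_{\rm in}$. Hence $U_\infty$ is a frame, and $K_{\rm in}U_\infty^\dagger|k\rangle=\varepsilon_kU_\infty^\dagger|k\rangle$ for every $k$. This proves Theorem 2(c). ∎

## References

[1] F. Wegner, Ann. Phys. (Leipzig) **506**, 77 (1994); S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993).

[2] R. W. Brockett, Linear Algebra Appl. **146**, 79 (1991); U. Helmke and J. B. Moore, *Optimization and Dynamical Systems*, Springer (1994).

[3] C. Tomaras and S. Kehrein, EPL **93**, 47011 (2011).

[4] A. Verdeny, A. Mielke and F. Mintert, Phys. Rev. Lett. **111**, 175301 (2013).

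[5] M. Vogl, P. Laurell, A. D. Barr and G. A. Fiete, Phys. Rev. X **9**, 021037 (2019); M. Claassen, arXiv:2103.07485; V. Novičenko, G. Žlabys and E. Anisimovas, arXiv:2111.15368.

[6] S. J. Thomson, D. Magano and M. Schirò, *Flow Equations for Disordered Floquet Systems*, arXiv:2009.03186.

[7] Z. Li and J. Feng, *Discrete Double-Bracket Flows for Isotropic-Noise Invariant Eigendecomposition*, arXiv:2602.13759.

[8] S. Savitz and G. Refael, *Stable Unitary Integrators for the Numerical Implementation of Continuous Unitary Transformations*, arXiv:1707.03407.

[9] S. J. Thomson and J. Eisert, *Unraveling long-time quantum dynamics using flow equations*, arXiv:2308.13005.

[10] M. Gluza, *Double-bracket quantum algorithms for diagonalization*, arXiv:2206.11772.

[11] R. Pemantle, Ann. Probab. **18**, 698 (1990).

[12] D. C. Brody, D. C. P. Ellis and D. D. Holm, *Random Hamiltonian in thermal equilibrium*, arXiv:0901.2025.

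[13] S. L. Adler, D. C. Brody, T. A. Brun and L. P. Hughston, J. Phys. A **34**, 8795 (2001).

[14] A. J. Hoffman and H. W. Wielandt, Duke Math. J. **20**, 37 (1953).

[15] W. Liu and M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer (2015), Theorem 4.2.5.

[16] M. B. Hastings, *On Lieb-Robinson Bounds for the Double Bracket Flow*, arXiv:2201.07141.

[17] A. Agresti and M. Veraar, *The critical variational setting for stochastic evolution equations*, arXiv:2206.00230.

[18] H. Robbins and D. Siegmund, in *Optimizing Methods in Statistics*, Academic Press (1971), p. 233.
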